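\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,xspace,hyperref}

\newcommand{\ortho}{\textsc{OrthogonalPlanarity}\xspace}
\newcommand{\flex}{\textsc{FlexDraw}\xspace}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dem}{dem}
\DeclareMathOperator{\outdeg}{outdeg}
\DeclareMathOperator{\dist}{dist}

\title{Orthogonal Planarity Has a Polynomial Kernel,\\ but Not a Linear One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Kernels for Orthogonal Planarity}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In \ortho one has to test whether a planar graph can be drawn orthogonally within a budget of $b$ bends. Di Giacomo, Liotta and Montecchiani proved that the problem is fixed-parameter tractable in $b$, the treewidth, and the number $\sigma$ of vertices of degree at most two. The treewidth was later shown to be unnecessary. We prove the stronger statement that \ortho has a polynomial kernel in $\sigma+b$. The kernel is deterministic and needs no assumption on treewidth or connectivity. We also prove that it cannot be made linear: unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, instances cannot be compressed in polynomial time to $O((\sigma+b)^{3/2-\varepsilon})$ bits.
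\end{abstract}

\section{Introduction}

In an \emph{orthogonal drawing} of a planar graph, the edges are non-crossing polylines with axis-parallel segments. The input of \ortho is a planar graph $G$ on $n$ vertices and an integer $b$, and the question is whether some orthogonal drawing of $G$ has at most $b$ bends. For a fixed embedding this is a minimum-cost flow problem~\cite{T87}. When the embedding is free, the problem is polynomial for subcubic and for series-parallel graphs~\cite{DLV98}, but in general it is NP-complete even for $b=0$~\cite{GT01}.

Several parameters have been used to cope with this hardness, among them the number of degree-4 vertices~\cite{DL98,O26}. Di Giacomo, Liotta and Montecchiani~\cite{DLM19} considered $b$, the treewidth $k$, and the number $\sigma$ of vertices of degree at most two.\footnote{The conference version of~\cite{DLM19} counts degree-2 vertices only. We follow the journal version and~\cite{DDLMO23}. Leaves have to be counted, since attaching a leaf to each degree-2 vertex does not change the answer.} Their main theorem solves \ortho in $k^{O(k)}(\sigma+b)^k\log(\sigma+b)\cdot n$ time. Jansen et al.~\cite{JKKLMS23} then proved W[1]-hardness in $k$ for $b=0$. Di Giacomo, Didimo, Liotta, Montecchiani and Ortali~\cite{DDLMO23} removed the treewidth, with running time $2^{O((\sigma+b)\log(\sigma+b))}n^{O(1)}$.

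A decidable problem is fixed-parameter tractable exactly when it has a kernel, but the kernels that follow from these algorithms are exponentially large. To our knowledge, no polynomial kernel was known, even in $k+\sigma+b$. There are two obstacles. A graph with small $\sigma+b$ can contain arbitrarily many degree-3 vertices, whose flat angles carry rotation over long distances at no cost. It can also have arbitrarily many faces that might serve as the outer face.

\smallskip\noindent\textbf{Contribution.} We strengthen the tractability results of~\cite{DLM19,DDLMO23} to a polynomial kernel that does not involve the treewidth.

\begin{theorem}\label{thm:main}
Let $G$ be a planar graph with $\sigma$ vertices of degree at most two, and let $b\in\mathbb N$. A deterministic polynomial-time algorithm computes a planar graph $G'$ with $(\sigma+b)^{O(1)}$ vertices such that $G$ has an orthogonal drawing with at most $b$ bends if and only if $G'$ has one without bends.
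\end{theorem}

\noindent Many problems on planar graphs have linear kernels~\cite{BFLPST16}, and one would hope for the same here. This is impossible under the standard hypothesis of the area.

\begin{theorem}\label{thm:lower}
Let $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, no polynomial-time algorithm maps the instances of \ortho to equivalent instances of a fixed decision problem with $O((\sigma+b)^{3/2-\varepsilon})$ bits. This holds even for biconnected graphs. In particular, there is no kernel with $O((\sigma+b)^{3/2-\varepsilon})$ vertices.
\end{theorem}

\noindent Together with~\cite{JKKLMS23} and a simple reduction, Theorem~\ref{thm:main} settles every combination of the three parameters.

\begin{corollary}\label{co:class}
Parameterize \ortho by a nonempty subset of $\{k,\sigma,b\}$. If the subset contains both $\sigma$ and $b$, there is a polynomial kernel. Otherwise the problem is W[1]-hard.
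\end{corollary}

\noindent The two theorems do not determine the optimal kernel size, as the exponent in Theorem~\ref{thm:main} is large. The running time is also a polynomial of large degree, so we do not keep the linear dependence on $n$ of~\cite{DLM19}.

\smallskip\noindent\textbf{Proof strategy and paper organization.} After the definitions in Section~\ref{se:prelim}, we compress planar flow networks in Section~\ref{se:sketch}. We find a few candidate outer faces and a few candidate bends that suffice for all the exponentially many boundary conditions at once. Discarding irrelevant elements one at a time by linear algebra is the approach of the cut-covering lemma of Kratsch and Wahlstr\"om~\cite{KW20}, recently derandomized by Koana and Kumabe~\cite{KK26}; see~\cite{JPL18} for combinatorial sparsification in planar graphs. We have to handle costs and a movable sink, which we do with Kasteleyn determinants. Section~\ref{se:kernel} combines the compressed networks along SPQR-trees, in the framework of~\cite{DLV98,BLR16,DDLMO23}. Section~\ref{se:lower} proves Theorem~\ref{thm:lower} by building a memory that holds $m^3$ bits and contributes only $O(m^2)$ to $\sigma+b$. Applications are in Section~\ref{se:appl} and open problems in Section~\ref{se:open}. One lemma, marked (*), is proved in the appendix.

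\section{Preliminaries}\label{se:prelim}

\noindent\textbf{Embeddings.} Input graphs are simple and planar, with maximum degree at most four. We describe an embedding by a planar rotation system and leave the outer face open. A \emph{dart} is an oriented edge, and a \emph{corner} is the gap between two consecutive edges around a vertex. The darts of a face are those that have the face on their left. We write $x^+=\max(x,0)$, and $[P]\in\{0,1\}$ is the truth value of $P$.

\smallskip\noindent\textbf{Orthogonal Representations.} Angles are measured in multiples of $\pi/2$.

\begin{definition}
A \emph{representation} of a connected graph consists of a planar rotation system, an \emph{angle} $\alpha(c)\in\{1,2,3,4\}$ for each corner $c$, and an integer \emph{rotation} $\rho(u,v)=-\rho(v,u)$ for each dart, subject to two conditions.
\begin{description}
\item[C1.] The angles at each vertex sum to $4$.
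\item[C2.] For each face, the values $2-\alpha(c)$ of its corners and the rotations of its darts sum to $4$ or to $-4$.
\end{description}
Its \emph{cost} is the sum of $|\rho|$ over the edges.
\end{definition}

\noindent By C1 and Euler's formula, exactly one face has sum $-4$. It is the \emph{outer face}. A drawing yields a representation, where $\rho$ counts left turns minus right turns. Conversely, every representation has a drawing with $|\rho(u,v)|$ bends on each edge $uv$~\cite{T87}. So the minimum cost equals the minimum number of bends.

The \emph{rotation} of a path or cycle is its number of left turns minus right turns, at bends and at inner vertices. A simple cycle has rotation $4$ if the outer face is on its right, and $-4$ otherwise. Hence the outer boundary of a drawing of a biconnected graph has at least four \emph{reflex points}, where the outer angle is $3$. Each of them is a bend or a vertex of degree two.

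\smallskip\noindent\textbf{SPQR-trees.} Let $B$ be a biconnected graph, and root its SPQR-tree~\cite{DT96} at an edge $e$. Each non-root node $\mu$ has a \emph{pertinent graph} $G_\mu\subseteq B-e$, which meets the rest of $B$ only in two \emph{poles}. Adding a \emph{reference edge} between the poles gives $G_\mu^+$. For the child of the root, $G_\mu^+=B$. The leaves are the single edges, and we call the other non-root nodes \emph{inner}.

The \emph{skeleton} of an inner node has the reference edge and one edge per child. It is a triangle (S-node; we split longer cycles), a bundle of parallel edges (P-node), or a simple triconnected graph (R-node). A P-node has at most three children, by the degree bound. The skeleton of an R-node has two planar rotation systems. A planar rotation system of $G_\mu^+$ is the same as an independent choice of one for the skeleton and one for $G_\nu^+$ for each child $\nu$.

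\section{Flow Sketches}\label{se:sketch}

Making a face the outer face changes its sum in C2 by eight. This leads to the following networks.

\begin{definition}
A \emph{network} is a connected loopless plane directed multigraph $(V,A)$ with integer demands $\dem(v)$ that sum to $-8$, a set $O\subseteq V$ of \emph{candidates}, and two disjoint sets $T,C\subseteq A$ of \emph{terminal} and \emph{costly} arcs. A \emph{flow with sink} $z\in O$ is a vector $x\in\{0,1\}^A$ whose net inflow at each node $v$ is $\dem(v)+8[v=z]$. Its \emph{cost} is $\sum_{a\in C}x_a$.
\end{definition}

\noindent For $\tau\in\{0,1\}^T$, let $\Phi_z(\tau)$ be the minimum cost of a flow with sink $z$ that equals $\tau$ on $T$, or $\infty$ if there is none. Let $\Phi(\tau)=\min_{z\in O}\Phi_z(\tau)$ and $q=|T|$. In this section $b$ is given in unary. Our aim is a description of size $(q+b)^{O(1)}$ of all values of $\Phi$ up to $b$. We assume that some flow exists, since this can be tested and otherwise $\Phi\equiv\infty$.

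\smallskip\noindent\textbf{From Flows to Determinants.} We build a connected plane bipartite graph $D$. For a node $v$, let $t=\deg(v)+9$ and $j=\outdeg(v)+\dem(v)+9$. As a flow exists, $1\le j\le t$. Replace $v$ by a trapezoid of the hexagonal lattice, a gadget familiar from lozenge tilings~\cite{CLP98}. Its row $i\in\{1,\dots,j\}$ is the path
\[
w_{i,1},\,u_{i,1},\,w_{i,2},\,\dots,\,u_{i,t-i},\,w_{i,t-i+1},
\]
and $u_{i,l}$ is also adjacent to $w_{i+1,l}$ when $i<j$. The vertices $w_{i,l}$ are white and the vertices $u_{i,l}$ are black. The $t$ white vertices of the first row are the \emph{ports}.

Attach a black leaf to each of the first nine ports, and let $P_v$ consist of eight of these leaves. Assign the other ports to the arcs at $v$, in their cyclic order. Each arc $a$ becomes a black vertex adjacent to its two ports. We denote the port at its head by $w(a)$. If $D$ has $W$ white vertices, then it has $W+8$ black ones.

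\begin{lemma}\label{le:match}
Given a perfect matching of $D-P_z$, set $x_a=1$ if $a$ is matched to $w(a)$, and $x_a=0$ otherwise. The vectors obtained in this way are exactly the flows with sink $z$.
\end{lemma}
\begin{proof}
A trapezoid has $j$ more white than black vertices, so exactly $j$ of its ports are matched outside it. Conversely, after any $j$ ports $l_1<\dots<l_j$ are deleted, the rest has a perfect matching. To see this, match $u_{1,l_i}$ to $w_{2,l_i}$ for all $i<j$. The rest of the first row falls into paths of even order, and induction applies to the other rows.

The number of arcs matched into the trapezoid of $v$ is $\outdeg(v)$ plus the net inflow of $x$ at $v$. The number of leaves matched into it is $9-8[v=z]$. These numbers sum to $j$ exactly when the net inflow is $\dem(v)+8[v=z]$. \qed
\end{proof}

We use Kasteleyn's theorem in the following form~\cite[Section~8.3]{LP86}. In a connected plane bipartite graph, edge signs can be computed in polynomial time so that every cycle of length $2l$ that encloses an even number of vertices has sign product $(-1)^{l+1}$.

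Let $M$ be the number of edges of $D$ and let $\eta=2^{-3M}$. Give weight $\eta$ to the edges $aw(a)$ with $a\in C$, and weight $1$ to all other edges. Let $K$ be the $(W+8)\times W$ matrix of signed weights, with black rows and white columns. Obtain $K_\tau$ by zeroing, in the row of each terminal arc, the entry that contradicts $\tau$. Obtain the square matrix $K_{\tau,z}$ from $K_\tau$ by deleting the rows $P_z$.

A cycle in the symmetric difference of two perfect matchings of $D-P_z$ encloses an even number of vertices of $D-P_z$. It encloses all or none of the eight vertices of $P_z$, because they lie in one face of $D-P_z$. Hence all nonzero terms of $\det K_{\tau,z}$ have the same sign, and
\begin{equation}\label{eq:det}
\eta^{\Phi_z(\tau)}\le|\det K_{\tau,z}|\le 2^M\eta^{\Phi_z(\tau)},
\end{equation}
where $\eta^\infty=0$. Only the $q$ terminal rows depend on $\tau$. They vanish outside the set $J$ of the $2q$ ports of terminal arcs.

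\smallskip\noindent\textbf{Irrelevant Candidates and Arcs.} The next lemma is the basic property of leverage scores, known from spectral sparsification~\cite{SS11}. All our linear algebra is done exactly over the rationals, in polynomial time.

\begin{lemma}\label{le:lev}
Given $r$ vectors in $\mathbb Q^I$, one can find in polynomial time an index $i\in I$ such that $y_i^2\le\frac{r}{|I|}\|y\|^2$ for every $y$ in their span.
\end{lemma}
\begin{proof}
The orthogonal projection $\Pi$ onto the span has trace at most $r$. Choose $i$ with $\Pi_{ii}\le r/|I|$. Then $y_i^2=\langle\Pi e_i,y\rangle^2\le\Pi_{ii}\|y\|^2$. \qed
\end{proof}

\begin{lemma}\label{le:sinks}
One can compute in polynomial time a set $O'\subseteq O$ of size at most $2\binom{q+8}{8}$ such that $\Phi(\tau)=\min_{z\in O'}\Phi_z(\tau)$ for every $\tau$.
\end{lemma}
\begin{proof}
Let $L$ be the submatrix of $K$ on the non-terminal rows and the columns outside $J$. A flow exists, so some $K_\tau$ has independent columns, and then so does $L$. The left kernel of $L$ therefore has dimension $(W+8-q)-(W-2q)=q+8$. Let the columns of $Y$ be a basis of it.

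Consider any $\tau$ with $\Phi(\tau)<\infty$. The left kernel of $K_\tau$ has dimension eight. The restriction of a basis of it to the non-terminal rows has the form $YX_\tau$, for a $(q+8)\times8$ matrix $X_\tau$. The maximal minors of a matrix of full column rank equal the complementary minors of a basis of its left kernel, up to signs and a common factor. So there is a scalar $\gamma_\tau$ with
\[
|\det K_{\tau,z}|=|y_z|,\qquad\text{where } y_z=\gamma_\tau\det\bigl(Y[P_z,\cdot\,]\,X_\tau\bigr)\quad(z\in O).
\]
By the Cauchy--Binet formula, $y$ lies in the span of the $r=\binom{q+8}{8}$ vectors $(\det Y[P_z,I])_{z\in O}$, where $I$ ranges over the sets of eight columns. These vectors do not depend on $\tau$.

If $|O|\ge2r$, Lemma~\ref{le:lev} gives a candidate $z$ with $y_z^2\le\sum_{z'\ne z}y_{z'}^2$ for all $\tau$. If $z$ were the only optimal sink for some $\tau$, then \eqref{eq:det} would give $1\le|O|\,2^{2M}\eta^2$, which is false. So we delete $z$ from $O$ and repeat. \qed
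\end{proof}

\begin{lemma}\label{le:arcs}
For each $z\in O$, one can compute in polynomial time a set $C_z\subseteq C$ of size at most $4(b+1)(2q^2+1)$ with the following property. Whenever $\Phi_z(\tau)\le b$, this value is attained by a flow that vanishes on $C\setminus C_z$.
\end{lemma}
\begin{proof}
Start with $C_z=C$. When an arc $a$ is removed from $C_z$, we forbid it by setting $K_{a,w(a)}=0$. Let $L$ consist of the non-terminal rows of $K$ outside $P_z$, with all $W$ columns. If these $W-q$ rows are dependent, then there is no flow with sink $z$, and we return the empty set. Otherwise, let $L^+$ be a right inverse of $L$, and let the $q$ columns of $U$ be a basis of its kernel.

Consider any $\tau$ with $\Phi_z(\tau)\le b$. Choose a perfect matching of $D-P_z$ consistent with $\tau$, with probability proportional to the product of its weights. Let $\pi_a$ be the probability that $x_a=1$, for $a\in C_z$. The resulting flow is suboptimal with probability at most $2^M\eta=2^{-2M}$. Therefore $\|\pi\|^2\le\sum_a\pi_a\le b+1$, and $\pi_a>1/2$ if all optimal flows use $a$.

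Since the terms of the determinant have one sign, Cramer's rule gives the well-known formula $\pi_a=K_{a,w(a)}(K_{\tau,z}^{-1})_{w(a),a}$~\cite{K97}. Let $R_\tau$ consist of the terminal rows of $K_\tau$. As $K_{\tau,z}$ is invertible, so is $R_\tau U$. Column $a$ of $K_{\tau,z}^{-1}$ is
\[
L^+e_a-U(R_\tau U)^{-1}R_\tau L^+e_a ,
\]
because $L$ maps this vector to $e_a$ and $R_\tau$ maps it to $0$. The matrix $R_\tau$ vanishes outside the columns $J$. So $\pi$ lies in the span of the $r=2q^2+1$ vectors
\[
\bigl(K_{a,w(a)}L^+_{w(a),a}\bigr)_{a\in C_z}\quad\text{and}\quad
\bigl(K_{a,w(a)}U_{w(a),i}L^+_{w,a}\bigr)_{a\in C_z}\quad(1\le i\le q,\ w\in J),
\]
which do not depend on $\tau$. If $|C_z|\ge4(b+1)r$, Lemma~\ref{le:lev} gives an arc $a$ with $\pi_a\le1/2$ for all such $\tau$. Forbidding $a$ changes no value $\Phi_z(\tau)\le b$. We remove it and repeat. \qed
\end{proof}

\noindent\textbf{The Sketch.} It remains to eliminate the arcs that are neither terminal nor costly.

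\begin{lemma}\label{le:sketch}
From a network and $b$, one can compute in polynomial time a string of length $(q+b)^{O(1)}$, called the \emph{flow sketch}. Given only the sketch, a vector $\tau$ and an integer $c\le b$, a nondeterministic polynomial-time algorithm accepts if and only if $\Phi(\tau)\le c$.
\end{lemma}
\begin{proof}
For $z\in O'$, let $A_z=T\cup C_z$, and give capacity $0$ to the arcs of $C\setminus C_z$. Compute a flow $x^0$ with sink $z$ that respects these capacities, and drop $z$ if there is none. By planar duality, the integer vectors with the same net inflows as $x^0$ are those of the form
\[
x_a=x^0_a+h(\mathrm{left}(a))-h(\mathrm{right}(a)),
\]
where $h$ is an integer function on the faces.

The capacity bounds on an arc outside $A_z$ are two difference constraints on $h$ with nonnegative constants. Prescribing $x_a$ for $a\in A_z$ gives two difference constraints with constants $\pm(x_a-x^0_a)$. The system is feasible exactly when its constraint graph has no negative cycle. The negative arcs of this graph have total length at least $-|A_z|$. So we may replace the constraints of the first kind by the distances that they induce between the faces incident with $A_z$, truncated at $|A_z|$.

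For each $z$, the sketch stores these distances and the arcs of $A_z$, with their incident faces and their values in $x^0$. The algorithm guesses $z$ and a $0/1$ vector on $C_z$ with at most $c$ ones, and checks that there is no negative cycle. It is correct by Lemmas~\ref{le:sinks} and~\ref{le:arcs}. \qed
\end{proof}

\section{The Kernelization Algorithm}\label{se:kernel}

\textbf{Overview.} Let $p=\sigma+b$. We split $G$ into blocks and each block along its SPQR-tree. The inner nodes of such a tree form a tree with $O(p)$ leaves. We replace its long paths by tables and its nodes of large degree by flow sketches. The result is a small instance of a problem in NP, which we translate back into a graph.

\smallskip\noindent\textbf{Blocks.} We reserve the word \emph{block} for a biconnected component that is not a bridge. A vertex is \emph{marked} if it lies in two blocks. It then has degree two in each of them. Let $\opt(B)$ be the minimum cost of a representation of a block $B$ in which each marked vertex has angles $1$ and $3$. For a cutvertex $c$ in $B$, define $\opt(B,c)$ by also requiring an angle of at least $2$ at $c$ in the outer face. Versions of the next lemma appear in~\cite{BLR16,DDLMO23}.

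\begin{lemma}\label{le:blocks}
A tree needs no bends. For any other connected graph, the minimum number of bends is
\[
\min_{B_0}\Bigl(\opt(B_0)+\sum_{B\ne B_0}\opt\bigl(B,c(B,B_0)\bigr)\Bigr),
\]
where $B_0$ and $B$ range over the blocks, and $c(B,B_0)$ is the cutvertex of $B$ closest to $B_0$.
\end{lemma}
\begin{proof}
Take a drawing, and let $B_0$ be a block with an edge on the outer face. At a marked vertex of $B$, the two edges of the other block lie in one face of $B$, so that corner has angle $3$. For $B\ne B_0$, some edge leaves $c(B,B_0)$ into the outer face of $B$, so that corner has angle at least $2$. This proves the lower bound.

Conversely, add the blocks and bridges one at a time, moving away from $B_0$, or from any edge in a tree. At each cutvertex, add a child block before any child bridge. We insert the new piece into a corner of angle $\alpha$, using a corner of angle $\alpha'$ in its own outer face. We can choose these corners with $\alpha+\alpha'\ge6$. Indeed, a new bridge has $\alpha'=4$, and some corner has $\alpha\ge2$. For a new block, either $\alpha=4$ and $\alpha'\ge2$, or the vertex is marked and $\alpha=\alpha'=3$.

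Give the two new corners positive angles with sum $\alpha+\alpha'-4$. Then C1 holds. The corners contribute $4$ more to C2 than before, which cancels the $-4$ of the outer face of the new piece. \qed
\end{proof}

\noindent\textbf{Shapes.} Fix a block $B$, a root edge, and an inner node $\mu$ with poles $u,v$. A \emph{partial representation} of $G_\mu$ consists of a planar rotation system of $G_\mu^+$, rotations for the edges of $G_\mu$, and angles for the corners not incident with the reference edge. It must satisfy C1 and the condition on marked vertices away from the poles. It must satisfy C2 in the faces not incident with the reference edge.

Its \emph{shape} is $(\omega_u,\omega_v,\rho_{uv},\rho_{vu})$. Here $\omega_u$ is the sum of the assigned angles at $u$, and $\rho_{uv}$ is the rotation of the boundary path from $u$ to $v$ that has a face of the reference edge on its left. The other two entries are symmetric. Shapes are a variant of spirality~\cite{DLV98} and of thick edges~\cite{BLR16}. Let $R=3p+8$, and let $\mathcal S$ be the set of integer vectors in $[-R,R]^4$ whose entries sum to $0$ or $8$.

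Call an inner node \emph{lowest} if all its children are leaves. The following bounds count reflex points as in~\cite{DDLMO23}.

\begin{lemma}\label{le:count}
Suppose that $G$ has a drawing with at most $b$ bends.
\begin{enumerate}
\item[(a)] There are at most $2p$ blocks. Each has at most $p$ cutvertices, and at most $2p$ vertices of degree two in the block.
\item[(b)] For each block and root edge, there are at most $3p$ lowest nodes.
\item[(c)] In a representation of a block with cost at most $b$, the shapes of all inner nodes belong to $\mathcal S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A block with at most three cutvertices has a reflex point that is not a cutvertex. This point is a bend or a degree-2 vertex of $G$, and it belongs to no other block. So there are at most $p$ such blocks. A bridge that is a leaf of the block-cutvertex forest contains a leaf of $G$. Hence this forest has at most $p$ leaves. It therefore has at most $p$ nodes of degree four or more, and maximum degree at most $p$. Finally, a vertex of degree two in a block is a cutvertex or has degree two in $G$.

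(b) A lowest node is not a P-node, since $B$ is simple. If it is an S-node, its middle vertex has degree two in $B$. If it is an R-node, its pertinent graph is biconnected and has a reflex point other than the poles. So each lowest node has its own bend or degree-2 vertex of $B$.

(c) Let $G_\mu$ have $n'$ vertices and $m'$ edges. Then $G_\mu^+$ has $f=m'-n'+1$ faces not incident with the reference edge, and $j\le1$ of them have sum $-4$. Add up $2-\alpha$ over the $2m'-2$ assigned corners. Grouping by vertices gives $4f-\omega_u-\omega_v$. Grouping by faces gives $4f-8j+\rho_{uv}+\rho_{vu}$. So the entries of the shape sum to $8j$. Negative contributions to $\rho_{uv}$ and $\rho_{vu}$ come only from bends and degree-2 vertices of $B$, so both are at least $-3p$. Since $0\le\omega_u,\omega_v\le4$, both are also at most $3p+8$. \qed
\end{proof}

Let $\mu_1,\dots,\mu_d$ be the inner children of $\mu$, and let $s,s_1,\dots,s_d\in\mathcal S$. A \emph{local solution} for these shapes is a partial representation of the skeleton with shape $s$, where the edge of each $\mu_i$ is treated as follows. It adds the two values $\omega$ of $s_i$ to the angle sums at its ends, and its two darts have the two rotations given by $s_i$. Only the edges of leaf children are charged. Let $\lambda_\mu(s;s_1,\dots,s_d)$ be the minimum cost of a local solution.

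Every assigned corner of $G_\mu$ is an assigned corner of the skeleton or of exactly one child. Every face of $G_\mu^+$ lies inside one child, or arises from a face of the skeleton by substituting boundary paths for darts. So a partial representation of $G_\mu$ is the same as a local solution together with partial representations of the inner children. Thus
\begin{equation}\label{eq:rec}
\kappa_\mu(s)=\min_{s_1,\dots,s_d\in\mathcal S}\Bigl(\lambda_\mu(s;s_1,\dots,s_d)+\sum_{i=1}^d\kappa_{\mu_i}(s_i)\Bigr)
\end{equation}
is the minimum cost of a partial representation with shape $s$ in which all inner descendants have shapes in $\mathcal S$. From now on, values above $b$ are replaced by $\infty$.

\begin{lemma}\label{le:rigid}
Let $\mu$ be an R-node with $d$ inner children. One can construct two networks, each with $8R(d+1)$ terminal arcs, such that $\lambda_\mu(s;s_1,\dots,s_d)$ is the smaller of their values $\Phi(\tau)$. Here $\tau$ is a unary encoding of the shapes.
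\end{lemma}
\begin{proof}
We adapt Tamassia's network~\cite{T87} to each of the two rotation systems of the skeleton. There is a node for each vertex and each face, a node $n_i$ for the edge of each $\mu_i$, and a node $n_0$ for the reference edge. They are joined by the following links.
\begin{itemize}
\item Each assigned corner $c$ carries $\alpha(c)-1$ units from its vertex to its face.
\item Each edge of a leaf child carries its rotation from its left to its right face.
\item Node $n_i$ receives the four entries of $s_i$ from the two ends and the two faces of its edge.
\item Node $n_0$ sends the four entries of $s$ to the two ends and the two faces of the reference edge.
\end{itemize}
A corner link consists of three parallel arcs. Every other link consists of $R$ arcs in each direction. These are costly for links of the second kind, and terminal for links at $n_0,\dots,n_d$. The links form a connected subgraph of the barycentric subdivision of the skeleton, with some vertices smoothed. So the network is plane.

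For a vertex or face $w$, let $a(w)$ be its number of assigned corners. Set $\dem(w)=a(w)$ if $w$ is incident with the reference edge, and $\dem(w)=a(w)-4$ otherwise. Set $\dem(n_0)=-8$ and $\dem(n_i)=0$ for $i\ge1$. If the skeleton has $n'$ vertices, $m'$ edges and $f'$ faces, then the demands sum to
\[
2(2m'-4)-4(n'-2)-4(f'-2)-8=-8 .
\]
The candidates are $n_0,\dots,n_d$ and the faces not incident with the reference edge.

Conditions C1 and C2, the definition of the shape, and the sum condition in $\mathcal S$ say precisely that every node $w$ has net inflow $\dem(w)$, or $\dem(w)+8$ if it is a candidate. Net inflows sum to zero, so the second case occurs exactly once. Hence local solutions and flows correspond to each other. Their minimum costs agree, because an optimal flow never uses two opposite costly arcs of one link. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
\ortho is in NP and is NP-hard for $b=0$~\cite{GT01}. It therefore suffices to compute an equivalent instance of size $p^{O(1)}$ of some problem in NP. If $b\ge n$, the input is such an instance, so assume $b<n$. If a bound in Lemma~\ref{le:count}(a) or (b) fails, output a fixed negative instance.

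For $\opt(B)$, root the SPQR-tree at any edge. For $\opt(B,c)$, root it in turn at each edge of $B$ incident with $c$. The root gets a table indexed by the shape of its child. An entry is the least cost of a rotation for the root edge and four angles next to it that complete the representation, respecting the marked vertices. For $\opt(B,c)$, one of these corners must lie at $c$ in the outer face and have angle at least $2$. By Lemma~\ref{le:count}(c), these tables and \eqref{eq:rec} determine all values $\opt(B)$ and $\opt(B,c)$ up to $b$.

For a node with at most three inner children, write down $\lambda_\mu$ as a table with at most $|\mathcal S|^4$ entries. The entries are found by enumeration for S- and P-nodes. For R-nodes they are found by Lemma~\ref{le:rigid}, with one minimum-cost flow computation per candidate. Replace each maximal path of nodes with exactly one inner child by the $(\min,+)$ product of its tables. By Lemma~\ref{le:count}(b), a tree with $O(p)$ nodes remains. Its nodes without a table are R-nodes. For each of them, store the two flow sketches given by Lemmas~\ref{le:rigid} and~\ref{le:sketch}, where $q=O(p^2)$.

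Also store the partition of the blocks into connected components, and the map $c(B,B_0)$ with the cutvertices of each block renumbered. All these data have size $p^{O(1)}$. A verifier guesses $B_0$ in each component with a cycle, a root edge for each block, and the shapes and local costs in the reduced trees. It checks the local costs against the tables and sketches, and checks that they sum to at most $b$. By Lemma~\ref{le:blocks}, it can accept exactly when $G$ has a drawing with at most $b$ bends. \qed
\end{proof}

\section{The Lower Bound}\label{se:lower}

We use the following result of Dell and van Melkebeek~\cite{DM14}, which builds on~\cite{FS11}. Let $t=t(s)$ be polynomially bounded. Suppose that a polynomial-time algorithm maps any $t$ instances of \textsc{Sat} of length at most $s$ to an instance of a fixed problem with $O(t\log t)$ bits, which is positive exactly when some input is satisfiable. Then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. We will combine $t$ instances into one instance of \ortho with $\sigma+b\le t^{2/3}(s+\log t)^{O(1)}$.

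\smallskip\noindent\textbf{Systems.} A \emph{system} is a loopless planar directed multigraph in which each edge is a \emph{rope} of integer length $w\ge0$, a \emph{switch} of integer weight $w\ge1$, or a \emph{valve}. A \emph{labeling} $h$ assigns an integer to each vertex. An edge $(u,v)$ has the \emph{value} $y=h(v)-h(u)$. Its \emph{penalty} is $(|y|-w)^+$ for a rope, $\bigl||y|-w\bigr|$ for a switch, and
\[
\nu(y)=\max\bigl\{-2y,\ 2y-2+\min\bigl((y-4)^+,2\bigr)\bigr\}\ge0
\]
for a valve. Note that $\nu(4)=6$ and that $\nu(y)=2y$ for $y\ge6$. So a valve has a linear cost, plus a fixed charge of $2$ for being opened wide. A labeling is \emph{clean} if all ropes and switches have penalty zero and each valve has value $4$ or at least $6$.

In the next lemma, ropes contribute nothing to $\sigma$, and a valve contributes a constant however large its value is.

\begin{lemma}[*]\label{le:real}
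Given a system and integers $b$ and $Y$, with all numbers in unary, one can construct in polynomial time a biconnected planar graph $G$ of maximum degree four with the following properties.
\begin{enumerate}
\item[(a)] The number of degree-2 vertices is $O(1+n_{\mathrm v}+w_{\mathrm s})$, where $n_{\mathrm v}$ is the number of valves and $w_{\mathrm s}$ is the total weight of the switches.
\item[(b)] If $G$ has a drawing with at most $b$ bends, then some labeling has total penalty at most $b$.
\item[(c)] If a clean labeling with labels in $[0,Y]$ has total penalty at most $b$, then $G$ has a drawing with at most $b$ bends.
\end{enumerate}
\end{lemma}

We also use \emph{Lipschitz extension}. If integer labels on some vertices of a graph with nonnegative integer lengths satisfy $|h(u)-h(u')|\le\dist(u,u')$, then $h(v)=\min_u(h(u)+\dist(u,v))$ extends them with the same property.

\smallskip\noindent\textbf{A Memory.} It is known that planar distances of order $m^2$ can store $m^2$ bits~\cite{GPPR04,AGMW18}. We need the following form of this fact.

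\begin{lemma}\label{le:dist}
For every $M\in\{0,1\}^{m\times m}$, one can construct in polynomial time a plane graph with edge lengths in $\{0,1\}$ and vertices $s_1,\dots,s_m,t_m,\dots,t_1$ in this order on the outer face, such that
$\dist(s_i,t_j)=2(m+1)(i+j)-4ij+2M_{ij}$.
\end{lemma}
\begin{proof}
Extend $M$ by zeros and let $N(i,j)=2ij-M_{ij}$. Place the $s_i$ on the top side of a rectangle and the $t_j$ on its bottom side. They divide each side into gaps $0,\dots,m$. From top gap $a$ to bottom gap $c$, draw
\[
N(a+1,c+1)-N(a,c+1)-N(a+1,c)+N(a,c)\ge0
\]
segments, all in general position. Take the adjacency graph of the cells with unit lengths, and attach each $s_i$ and $t_j$ to its cell by an edge of length zero.

The distance from $s_i$ to $t_j$ is the number of segments that separate them, since a straight line crosses no others. Exactly $N(i,j)$ segments start left of $s_i$ and end left of $t_j$. So the distance is $N(i,m+1)+N(m+1,j)-2N(i,j)$. \qed
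\end{proof}

Let $m\ge2$ and set
\[
Q=m^2,\quad F=4Q,\quad L=12Q,\quad \Lambda=4(Q+1)+F,\quad b_0=6(Q+1)+2F+2 .
\]
The \emph{memory} for matrices $M^0,\dots,M^{m-1}\in\{0,1\}^{m\times m}$ is the following system.
\begin{itemize}
\item There are two \emph{rows}, which are directed paths of valves $x_0,\dots,x_{Q+1}$ and $z_0,\dots,z_{Q+1}$.
\item For each $g$, the graph of Lemma~\ref{le:dist} for $M^g$ lies between the rows, with ropes as edges. A rope of length $L+(2m+4)i$ joins $x_{gm+i}$ to $s_i$. A rope of length $L-(2m+4)j$ joins $z_{gm+j}$ to $t_j$.
\item There are two \emph{probes} $x^*$ and $z^*$. For $1\le a\le Q$, a rope of length $L-6a$ joins $x^*$ to $x_a$, and a rope of length $L+6a$ joins $z^*$ to $z_a$.
\end{itemize}
The memory is planar, with the six \emph{contacts} $x_0,x^*,x_{Q+1},z_{Q+1},z^*,z_0$ in this order on the outer face. Let $\theta(i,j)=4i(m-j)+2(i+j)$. The distance from $x_{gm+i}$ to $z_{gm+j}$ through the graph of $M^g$ is $4(i-j)+D_g(i,j)$, where
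\[
D_g(i,j)=2L+\theta(i,j)+2M^g_{ij}.
\]
The value $\theta$ rises by at least $2$ when $i$ increases, and falls by at least $2$ when $j$ increases. So $D_g$ is nondecreasing in $i$ and nonincreasing in $j$. Also $0\le\theta\le F-2$.

For an \emph{address} $(g,i,j)$, let $A=gm+i$, $C=gm+j$ and $\Delta=2L+\theta(i,j)+2-F$. The \emph{query} for this address is the following labeling of the contacts, up to an additive constant:
\[
\begin{array}{lll}
h(x_0)=\Delta,\quad & h(x^*)=\Delta+L-2A+2,\quad & h(x_{Q+1})=\Delta+\Lambda,\\
h(z_0)=0, & h(z^*)=F-2-2C-L, & h(z_{Q+1})=\Lambda.
\end{array}
\]
These labels are even, have absolute value $O(m^2)$, and do not depend on the matrices.

\begin{lemma}\label{le:memory}
\begin{enumerate}
\item[(a)] If the values in a row sum to $\Lambda+\delta$, its penalty is at least $b_0-3|\delta|$. If they sum to $-\Lambda+\delta$, its penalty is greater than $b_0-3|\delta|$.
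\item[(b)] If the query for $(g,i,j)$ extends to a labeling with penalty at most $2b_0$, then $M^g_{ij}=1$.
\item[(c)] If $M^g_{ij}=1$, this query extends to a clean labeling with penalty $2b_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In the first case the penalty is at least
\begin{equation}\label{eq:row}
b_0-2+2\delta+\sum\min\bigl((y-4)^+,2\bigr),
\end{equation}
where the sum is over the valves of the row. Since $\sum(y-4)=F+\delta$, this sum is at least $\min(F+\delta,2)\ge2-|\delta|$. In the second case the penalty is at least $2\Lambda-2\delta$, and $2\Lambda>b_0$.

For (b) and (c), write $h(x_a)=\Delta+4a+X_a$ and $h(z_c)=4c+Z_c$. Then $X_0=Z_0=0$ and $X_{Q+1}=Z_{Q+1}=F$. The rope conditions $h(x^*)-h(x_a)\le L-6a$ and $h(z_c)-h(z^*)\le L+6c$ become
\begin{equation}\label{eq:probe}
X_a\ge2(a-A+1),\qquad Z_c\le F-2+2(c-C).
\end{equation}
For $a=g'm+i'$ and $c=g'm+j'$, the distance bound on $h(x_a)-h(z_c)$ becomes
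\begin{equation}\label{eq:read}
\Delta+X_a-Z_c\le D_{g'}(i',j').
\end{equation}

(b) By (a), each row has penalty exactly $b_0$ and all ropes have penalty zero. The sum in \eqref{eq:row} is then at most $2$, while $\sum(y-4)=F>2$. So exactly one valve in each row has value above $4$. The sequences $X$ and $Z$ thus increase only once, and each of their terms is at most $0$ or at least $F$. Now \eqref{eq:probe} gives $X_A\ge F$ and $Z_C\le0$. Then \eqref{eq:read} gives $2L+\theta(i,j)+2\le D_g(i,j)$, so $M^g_{ij}=1$.

(c) Set $X_a=F[a\ge A]$ and $Z_c=F[c>C]$. Each row has penalty $6Q+2(F+4)=b_0$, and \eqref{eq:probe} holds. If $a\ge A$ and $c\le C$ in \eqref{eq:read}, then $g'=g$, $i'\ge i$ and $j'\le j$, and the left side is $D_g(i,j)\le D_g(i',j')$. Otherwise the left side is at most $\Delta\le2L$. So \eqref{eq:read} holds as well.

The label differences bounded in \eqref{eq:probe} and \eqref{eq:read} are positive, so the opposite bounds also hold. Two vertices of one row that are attached to the same matrix have labels within $F+4m$ of each other. Their distance through that matrix is at least $2(L-F)=4F$. Lipschitz extension now labels the graph of each matrix without penalty. \qed
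\end{proof}

\noindent\textbf{The Composition.} We store the input formulas in memories and read one of them with a small circuit of switches. Wires cross by having different weights, as in~\cite{GT01,JKKLMS23}.

\begin{proof}[of Theorem~\ref{thm:lower}]
Let $\varphi_1,\dots,\varphi_t$ be instances of \textsc{Sat}, padded to a common length $s$. Let $m$ be the least power of two with $m^3\ge2t$, and identify the addresses with pairs $(\iota,\beta)$ of an index and a bit. For each $r\le s$ we use one memory. Its entry $(\iota,\beta)$ is $1$ exactly when $\iota\le t$ and bit $r$ of $\varphi_\iota$ equals $\beta$. Let $b=2sb_0$ and $U=2b$.

\smallskip\emph{Equations.} By the Cook--Levin construction, there is a 3-CNF formula $\Psi$ of size $(s+\log m)^{O(1)}$ whose solutions encode, with auxiliary variables, the following data: an index $\iota$, a string $\varphi\in\{0,1\}^s$, a satisfying assignment of $\varphi$, and for each $r$ the query for the address $(\iota,\text{bit $r$ of }\varphi)$. We shift the query labels by an even constant so that they are nonnegative.

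Let the variables take the values $\pm1$, and add a variable $\xi_0$. Replace each clause with literals $l_1,l_2,l_3$ by the equation
\[
l_1+l_2+l_3+\zeta+\zeta'-\xi_0=0,
\]
where $\zeta,\zeta'$ are new variables. The solutions with $\xi_0=1$ give exactly the solutions of $\Psi$, and the other solutions are their negatives. Each contact label is a linear form $\sum_l2^l(\xi^{(l)}+\xi_0)$ in its own binary digits $\xi^{(l)}$, with coefficients $O(m^2)$.

\smallskip\emph{Wires.} We build a directed graph whose weighted arcs are called \emph{wires}. Each variable $\xi$ has two nodes $\xi^{\rm in}$ and $\xi^{\rm out}$.
\begin{itemize}
\item Each equation has two nodes $e,e'$. An occurrence of $\xi$ with coefficient $1$ gives wires $\xi^{\rm out}\to e$ and $e'\to\xi^{\rm in}$ of weight $U$. For coefficient $-1$, exchange $e$ and $e'$.
\item Each memory has one node, with a group of wires for each of the six pairs of cyclically consecutive contacts. Suppose that $\xi$ has coefficient $a\ne0$ in the difference of the two labels. Then the group has a wire of weight $U+a^+$ from $\xi^{\rm out}$ and a wire of weight $U+(-a)^+$ to $\xi^{\rm in}$.
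\item The six differences of a memory sum to zero, so the wires leaving $\xi^{\rm out}$ and the wires entering $\xi^{\rm in}$ have equal total weight. Add a wire $\xi^{\rm in}\to\xi^{\rm out}$ of that weight.
\end{itemize}
Draw this graph with polynomially many crossings, so that the six groups appear in order around each memory node. Near each crossing, split a wire of the smaller weight $w$ into two wires of weights $\lfloor w/2\rfloor$ and $\lceil w/2\rceil$. Let both cross the other wire at new nodes, and merge them again. The resulting plane graph is connected and has no bridge.

Suppose that each wire carries plus or minus its weight. All weights are at least $U/2$, and the two weights at a crossing differ by at least $U/2$. So if two wires of one variable have different signs at a variable, split, merge or crossing node, the imbalance there is at least $U$. A violated equation also gives an imbalance of at least $U$. Hence, if all imbalances are below $U$, the signs form a solution of the equations. Conversely, every solution gives a circulation.

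\smallskip\emph{The system.} Take the planar dual of this graph, with four parallel switches of weight $w$ for each wire of weight $w$. Its labelings correspond to the integer circulations on the wires. Insert each memory into the face dual to its node, and identify the contacts with the vertices that separate the six groups.

If some $\varphi_\iota$ is satisfiable, the corresponding circulation gives every switch penalty zero. It presents each memory with a query whose entry is $1$. By Lemma~\ref{le:memory}(c), there is a clean labeling with penalty $b$. After a shift, its labels lie in $[0,Y]$ for a bound $Y$ that is polynomial in $s+t$.

Conversely, take a labeling with penalty at most $b$. Round the flow on each wire to the nearer of $\pm w$, and let $E$ be the total rounding error. The switches have penalty $4E$, so $E<U$. The signs therefore solve the equations, and the rounded flows present each memory with $\xi_0$ times a query. So the values in each row sum to $\xi_0\Lambda+\delta$ for some error $\delta$. Different rows use different groups of wires, so $\sum|\delta|\le E$.

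By Lemma~\ref{le:memory}(a), the total penalty is at least $4E+b-3E$, with strict inequality if $\xi_0=-1$. Hence $E=0$, $\xi_0=1$, and each memory has penalty exactly $2b_0$. By Lemma~\ref{le:memory}(b), the satisfiable formula $\varphi$ equals $\varphi_\iota$.

\smallskip\emph{The parameter.} There are $O(sm^2)$ valves and $(s+\log m)^{O(1)}$ switches, each of weight at most $m^2(s+\log m)^{O(1)}$. Lemma~\ref{le:real} gives a biconnected instance with $\sigma+b\le t^{2/3}(s+\log t)^{O(1)}$ that is positive exactly when some $\varphi_\iota$ is satisfiable. A compression as in the theorem would reduce it to $t^{1-2\varepsilon/3}(s+\log t)^{O(1)}$ bits. This is $O(t)$ when $t$ is a sufficiently large fixed power of $s$, so $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. The claim about vertices follows because an instance with $N$ vertices can be written with $O(N\log N)$ bits. \qed
\end{proof}

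\section{Applications}\label{se:appl}

\noindent\textbf{The Three Parameters.} We first prove the classification from the introduction.

\begin{proof}[of Corollary~\ref{co:class}]
The kernel is Theorem~\ref{thm:main}. The problem is W[1]-hard in $k$ for $b=0$~\cite{JKKLMS23}, so it remains to prove the same for $\sigma=0$.

Let $H$ be $K_4$ with one edge subdivided by a vertex $c$. Every drawing of $H$ has four reflex points and hence at least three bends. Three bends suffice: draw the outer cycle as a rectangle with $c$ at a corner and the three degree-3 vertices on different sides. Given $G$, join each vertex of degree $d\le2$ by bridges to the vertices $c$ of $3-d$ new copies of $H$. The new graph has $\sigma=0$ and treewidth at most $\max(k,3)$. If $r$ copies are used, it has a drawing with at most $3r$ bends exactly when $G$ has one without bends. \qed
\end{proof}

\noindent The same reduction shows NP-hardness for $\sigma=0$. Hardness in $\sigma$ alone was conjectured in~\cite{DDLMO23}.

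\smallskip\noindent\textbf{Locating the Bends.} The bends of an optimal drawing can be confined to a small set of edges without solving the instance.

\begin{corollary}
Given $G$ and $b$, one can compute in polynomial time a set $Z$ of $(\sigma+b)^{O(1)}$ edges such that, if $b$ bends suffice for $G$, some bend-minimum drawing of $G$ bends only edges of $Z$.
\end{corollary}
\begin{proof}
In the proof of Theorem~\ref{thm:main}, fix an optimal choice of local solutions for each finite entry of each stored table. Put the at most $b$ edges that it bends into $Z$. Add the edges whose links contain an arc of a set $C_z$ in a stored sketch. A certificate of minimum cost then expands to a representation that bends only edges of $Z$. \qed
\end{proof}

\noindent\textbf{Flexible Drawings.} In \flex~\cite{BLR16}, each edge $e$ may have at most $\psi(e)$ bends. As in~\cite{DLM19}, subdividing each edge $\psi(e)$ times reduces this problem to the case $b=0$. The output of Theorem~\ref{thm:main} is again an instance of \flex.

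\begin{corollary}
\flex has a polynomial kernel in $\sigma+\sum_e\psi(e)$.
\end{corollary}

\section{Open Problems}\label{se:open}

The main question left open is the optimal exponent of the kernel size. Our lower bound needs the bends of the valves, so a kernel of near-linear size in $\sigma$ remains possible for $b=0$. It would also be useful to compute a polynomial kernel in near-linear time, and to obtain one by reduction rules that act on the graph itself.

\appendix

\section{Additional Material for Section~\ref{se:lower}}

We prove Lemma~\ref{le:real}. Each vertex of the system becomes a rigid piece of a square grid. Its label is the number of quarter turns by which that piece is rotated.

\smallskip\noindent\textbf{Layout.} Let $S=Y+10$. Take a visibility representation of the system~\cite{TT86}, with vertices as vertical segments and edges as horizontal segments. Stretch it on the integer grid so that the following hold.
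\begin{itemize}
\item Each vertex is a rectangular \emph{box} of width $2b+6$.
\item Each edge is a segment between facing sides of its two boxes. It has even length $\ell\ge(Y+w+2)S$, where $w$ is its length or weight, and $w=0$ for a valve.
\item Each box is at distance at least $S$ from the other boxes and from the segments not incident with it.
\item The heights of the segments differ by at least $S$ from each other and from the top and bottom sides of the boxes.
\end{itemize}
At distance at least $S$ from all this, choose $b+1$ consecutive nested grid cycles, the \emph{rings}. Start with the grid graph that extends one layer beyond the rings. The vertices of the boxes, the rings and this last layer are \emph{solid}.

For an edge $(u,v)$ of the system, use coordinates in which its segment runs from $(0,0)$ on the box of $u$ to $(\ell,0)$ on the box of $v$. Rotate the coordinates by $180^\circ$ if necessary. Modify the grid as follows.

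\smallskip\emph{Rope.} The vertices of the segment are solid, except for $(S,0),(2S,0),\dots,(wS,0)$.

\smallskip\emph{Switch.} Delete the vertices $(x,0)$ with $0<x<\ell$. The rows $\pm1$ between the boxes are solid. In both rows, subdivide the edge between the abscissae $iS$ and $iS+1$, for $i=1,\dots,w$.

The \emph{body} of the switch is a strip two cells wide with $w$ left turns, similar to a tendril of~\cite{GT01}. Precisely, glue $2w+1$ copies of the grid with $2\times2$ cells side to side, going straight through the odd copies and turning left in the even ones. Join the two ends of its midline by edges to the \emph{poles} $(0,0)$ and $(\ell,0)$. All vertices of the midline have degree four.

\smallskip\emph{Valve.} The rows $-1,\dots,3$ between the boxes are solid. Delete the following edges:
\begin{itemize}
\item $(x,-1)(x,0)$ for $0<x<\ell$, and $(x,2)(x,3)$ for $0\le x\le\ell$;
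\item $(-1,i)(0,i)$ and $(\ell,i)(\ell+1,i)$ for $i=1,2$;
\item $(x,1)(x,2)$ for odd $x$ between $0$ and $\ell$, after which $(x,2)$ is smoothed.
\end{itemize}
The \emph{body} is the part in $[0,\ell]\times[0,2]$. It is attached only at the \emph{poles} $(0,0)$ and $(\ell,0)$, which have degree four.

\smallskip
Finally, replace each non-solid grid vertex by a \emph{pinwheel}: a $4$-cycle with one of the four incident edges, its \emph{legs}, at each vertex. The result is $G$. It is biconnected. It has two degree-2 vertices per valve, $3w+4$ per switch, and four at the corners of the grid. This proves (a).

\smallskip\noindent\textbf{Embeddings and Potentials.} The \emph{frame} is $G$ with the bodies removed and the poles kept. After its degree-2 vertices are smoothed, any two faces meet in at most one vertex or one edge. So the frame is a subdivision of a triconnected graph. The same holds for each body together with an edge between its poles. The two poles of a body share only one face of the frame, the \emph{hole}. Up to reflection, a planar rotation system of $G$ is thus determined by which bodies are flipped.

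The frame has a \emph{standard} representation without bends. It agrees with the grid at the solid vertices. At each vertex of a pinwheel, the inner angle is $1$, and the leg has angle $1$ on its counterclockwise side and $2$ on its clockwise side. Let $\alpha_0$ denote the standard angles.

A \emph{potential} assigns an integer $h$ to each half-edge. For the corner $c$ that runs counterclockwise from a half-edge $d$ to a half-edge $d'$, it defines
\[
\alpha(c)=\alpha_0(c)+h(d')-h(d).
\]
It defines the rotation of a dart as the increase of $h$ along it. If all angles are positive, this is a representation. Conversely, take a representation with the same rotation system, and a disc of faces that all have sum $4$. By C1 and C2, the required differences sum to zero around each vertex and each of these faces. So the representation is given by a potential on the disc. The same applies to a valve body and its grid drawing.

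Along a path, the potential changes at a vertex by the standard angle on the left minus the actual angle on the left. In particular, it does not change at a vertex that has degree four in $G$.

\smallskip\noindent\textbf{Proof of (b).} Take a representation of cost at most $b$, reflected so that the frame has its standard rotation system. Some ring has no bend. Its vertices have degree four, so it has its standard rotation. The outer face is therefore outside this ring, and the frame has a potential inside it.

In each box, choose a column without bends at distance at least two from both sides. The potential is constant along this column, and we take it as the label. Consider an edge of the system with value $y$. We find at least as many bends as its penalty in its body and in the rows $-2,\dots,3$ between the two chosen columns. These parts of $G$ are disjoint for different edges of the system.

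\smallskip\emph{Rope.} The two ways through a pinwheel from its west leg to its east leg have standard rotation $0$. On the northern way, the angles on the left sum to at most $2+3+2=7$, so its three vertices contribute at least $-1$. By symmetry, the vertices of the southern way contribute at most $1$. Hence the potential changes across a pinwheel by at most one plus the number of bends on its cycle. Row $0$ and its $w$ pinwheels therefore have at least $|y|-w$ bends.

\smallskip
For a switch or a valve, let $y'$ be the potential of the second pole minus that of the first. Consider a path through the body that leaves the first pole in the standard east position and enters the second in the standard west position. It closes a cycle with the lower boundary of the hole. This cycle has the same rotation as the one closed by a straight segment in the standard representation. So the path has rotation $y'$.

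\smallskip\emph{Switch.} The midline, extended to the poles, is such a path. Its vertices contribute $w$ or $-w$, according to the flip. The rest of row $0$ has only vertices of degree four. So there are at least $\bigl||y|-w\bigr|$ bends.

\smallskip\emph{Valve.} Going east, the potential cannot increase at a vertex of row $3$, because the standard flat angles of its degree-3 vertices are on the right. Likewise, it cannot decrease at a vertex of row $-1$. So these two rows have at least $|y|$ bends.

Each pole is joined to its column by two edge-disjoint paths of degree-4 vertices. One follows row $0$. The other goes two steps down and then follows row $-2$. These four paths have at least $2|y-y'|$ bends.

The lower boundary path of the body has rotation $y'$. The inner angles at the poles are $1$, so the upper boundary path has rotation $y'-2$. If the body is flipped, reflect it. We obtain a representation of the unflipped body in which the potential rises from pole to pole by $r=y'$ or by $r=2-y'$. Consider three paths between the poles.
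\begin{itemize}
\item Along row $0$, the potential cannot increase at a vertex. This path has at least $r$ bends.
\item Along the left, top and right sides, every standard angle on the left is as large as the degree allows. So the potential cannot decrease at a vertex, and this path has at least $-r$ bends.
\item Along $(0,0),(1,0),(1,1),(2,1),\dots,(\ell-1,1),(\ell-1,0),(\ell,0)$, the same holds except at $(1,0)$ and $(\ell-1,0)$, where the potential can decrease by one. This path has at least $-r-2$ bends.
\end{itemize}
The last two paths are edge-disjoint. So the body has at least $\gamma(r)=|r|+(-r-2)^+$ bends. The function $\gamma$ is $2$-Lipschitz, so in total we have found at least
\[
|y|+\min\bigl(\gamma(y),\gamma(2-y)\bigr)
\]
bends. Both $\gamma(y)$ and $\gamma(2-y)$ are at least $-y$, and both are at least $y-2+\min((y-4)^+,2)$. Hence the total is at least $\nu(y)$.

\smallskip\noindent\textbf{Proof of (c).} Given a clean labeling $h$, we first construct a potential on the frame. It is $0$ on and outside the rings, and $h(u)$ on the box of $u$. For an edge $(u,v)$ with value $y$, the half-edges of a solid grid vertex at abscissa $x$ get
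\[
h(u)+\operatorname{sgn}(y)\cdot\bigl|\{i: 1\le i\le|y|,\ iS<x\}\bigr| .
\]
In a rope, the unit steps of this function occur at pinwheels. In a switch they occur at the subdivision vertices, whose half-edges copy the potentials of their neighbors. In a valve we have $y>0$, and each step in row $3$ is a bend. In row $-1$, we make the step at the vertex $(iS,-1)$ by adding one to its east half-edge. This only moves its flat angle.

Each leg with a solid end gets the potential of that end on both halves. Call two legs adjacent if they belong to a common pinwheel. All potentials assigned so far lie in $[0,Y]$, and solid vertices within grid distance $Y$ have potentials within one of each other. So Lipschitz extension gives every leg a potential such that adjacent legs differ by at most one. Give the cycle of each pinwheel the largest potential of its legs. All angles are then positive. We have a representation of the frame whose only bends are the $y$ bends in row $3$ of each valve.

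It remains to insert the bodies, with angles $1$ at the poles. Both new faces have sum $4$ provided that the midline of a switch, or the lower boundary path of a valve, has rotation $y$. For a switch, use the strip of square cells or its mirror image.

For a valve with $y\ge6$, use the unflipped body. For each $x=2,4,\dots,2y$, add one to the potential east of a curve through $(x,2)$, $(x+1,1)$ and the middle of the edge $(x+1,0)(x+2,0)$. At the two vertices on the curve, only the east half-edge is raised, which moves a flat angle. This gives $r=y$ with $y$ bends. The valve has $2y=\nu(y)$ bends in total.

For a valve with $y=4$, give potential $1$ to the half-edges at $(0,0)$ and to the whole edge $(0,0)(1,0)$. Give potential $-1$ to the half-edges at $(\ell,0)$ and to the whole edge $(\ell-1,0)(\ell,0)$. Give potential $0$ to the rest of the body. All angles are positive, there are two bends, and $r=-2$. Insert the mirror image, whose lower boundary path has rotation $2-r=4$. The valve has $6=\nu(4)$ bends in total.

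The cost of the resulting representation equals the penalty of the labeling, so it is at most $b$. \qed

\end{document}
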